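\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\tT}{\widetilde T}

\begin{document}
\begin{frontmatter}

\title{Lyapunov and recurrence times in the chaotic sea of the Fermi-Ulam model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lyapunov time and the Poincar\'e recurrence time are studied analytically
for the static wall Fermi-Ulam mapping. Simulations have indicated that the
chaotic sea has a finite Lyapunov time and a mean recurrence time proportional
to $\delta^{-2}$, where $\delta$ is the side of the window. We prove that, for
every amplitude of the wall, these two properties are incompatible as
$\delta\to0$: (i) almost every point of the sea with finite Lyapunov time has a
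window to which no particle returns; (ii) for every chaotic ergodic measure on
the sea, $\delta^2\langle t_r\rangle\to0$. The cause is that the mapping is not
invertible. Points without return are dense in the sea and, as the amplitude
tends to zero, fill almost all of the low velocity strip. Once invertibility is
restored, the chaotic points of the sea form at most one ergodic component, on
which the inverse square law holds with the area of that component as
coefficient.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec1}

Transport in a chaotic system is often probed by asking how long a particle
takes to come back to a small window of the phase space \cite{zas}. For an
ergodic invariant probability measure $\mu$, Kac's lemma \cite{kac} gives the
mean recurrence time to a window $B$ as
\begin{equation}\label{kac}
\langle t_r\rangle=1/\mu(B).
\end{equation}
For a square window of side $\delta$ one therefore expects
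$\langle t_r\rangle\propto\delta^{-2}$ when orbits fill an area, and
$\langle t_r\rangle\propto\delta^{-1}$ when they fill a curve. Both laws were
observed in the standard map \cite{hkc}.

A second characteristic time is the Lyapunov time $t_L=1/\lambda$, where
$\lambda$ is the largest Lyapunov exponent. For a smooth area preserving
diffeomorphism of a compact surface the two times are linked by Pesin's theorem
\cite{pesin}. The set where $t_L<\infty$ splits into ergodic components of
positive area, so the inverse square law holds at almost all of its points.
That this set has positive area for the standard map at large parameters was
proved only recently \cite{openai,slij}. Those proofs need strong expansion on
nearly all of the phase space and do not cover the model considered here.

In the Fermi-Ulam model \cite{fermi,ll} a particle bounces between a wall at
rest and an oscillating wall. Rigorous results on its chaotic motion include
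ergodicity for dispersing, piecewise smooth wall motions \cite{dsd} and criteria
for positive topological entropy \cite{lm}. For a sinusoidal wall, simulations
commonly use the static wall approximation \cite{ll,karlis}. Hermes and Leonel
\cite{hl} measured both characteristic times in this approximation. In the sea
below the first invariant spanning curve they found $\lambda\approx1.665$ at
amplitude $10^{-3}$, together with $\langle t_r\rangle\propto\delta^{-2}$.
Inside islands they found $\langle t_r\rangle\propto\delta^{-1}$. They
interpreted these results through preservation of area.

In this paper we determine what becomes of the inverse square law in the sea as
$\delta\to0$. The static wall mapping has Jacobian $\pm1$, but it covers one
region twice and misses another. We prove that this has a global consequence at
every amplitude: \emph{at almost every point of the sea, at least one of the two
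characteristic times is infinite}. We also show that changing the phase at a
single type of collision restores the law, with one Lyapunov time and one
coefficient for the whole chaotic part of the sea. To our knowledge these
statements are new.

Dissipative-like behavior of non-invertible, piecewise area preserving maps has
been seen numerically in other systems \cite{wang}. An analogous loss of measure
through overlaps is known for self-similar sets \cite{kenyon}. Our proofs adapt
several established ideas: invariant curves of chaotic orbits and quadrilaterals
formed by them \cite{pesin,ks,rhtu}, their construction as limits of holomorphic
maps \cite{bls}, measures spread along unstable curves \cite{ps}, and the
computation of overlaps by counting crossings \cite{tsujii}. Since the mapping
is both singular and non-invertible, we prove the versions that we need.

Section \ref{sec2} describes the mapping and defines the sea. Section
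\ref{sec3} deals with the Lyapunov time and Section \ref{sec4} with the
recurrence time. Section \ref{sec5} discusses the scope of the results.

\section{The model, the mapping and the phase space}
\label{sec2}

Let $\varepsilon>0$ be the dimensionless amplitude of the wall, $V$ the velocity
and $\phi$ the phase. The mapping studied in \cite{hl} is
\begin{equation}\label{map}
T:\left\{\begin{array}{l}
\phi_{n+1}=[\phi_n+2/V_n]\ \ {\rm mod}\ 2\pi,\\
V_{n+1}=|V_n-2\varepsilon\sin\phi_{n+1}|.
\end{array}\right.
\end{equation}
It acts on the half cylinder $\M=\{V>0\}$. We write $m$ for the area
$d\phi\,dV$. ``Almost every'' refers to $m$ unless another measure is named.

In the area preserving coordinates
\[
\psi=\phi+2/V,\qquad v=V-2\varepsilon\sin\psi,
\]
the mapping reads $T=(\psi,|v|)$. We call the arc $\Gamma=\{v=0\}$ the
\emph{fold}. There the particle is brought to rest, and we leave $T$ undefined.
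Each of the two branches, $v>0$ and $v<0$, is an analytic area preserving
diffeomorphism onto its image. However, the reflection
$\sigma(\psi,v)=(\psi,-v)$ satisfies $T\circ\sigma=T$ near $\Gamma$. The
preimages of $(\phi,V)$ are those of the points
\begin{equation}\label{pre}
(\phi-2/V_\pm,\,V_\pm),\qquad V_\pm=2\varepsilon\sin\phi\pm V,
\end{equation}
for which $V_\pm>0$. Hence points with $V<2\varepsilon\sin\phi$ have two
preimages, and points with $V<-2\varepsilon\sin\phi$ have none.

We also consider the \emph{corrected mapping}
\begin{equation}\label{cor}
\tT=\left\{\begin{array}{ll}
(\psi,v)&\mbox{if }v>0,\\
(-\psi,-v)&\mbox{if }v<0.
\end{array}\right.
\end{equation}
It is obtained by dropping the absolute value in (\ref{map}) and identifying
$(\phi,V)$ with $(-\phi,-V)$. Its second branch fills the region missed by the
first, so $\tT$ is one-to-one and preserves $m$. Up to Theorem \ref{lyap}, $T$
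denotes either mapping unless stated otherwise.

Let $\N=\bigcup_{n\ge0}T^{-n}\Gamma$ be the set of initial conditions that
eventually stop. It has zero area. Put $F=\M\setminus\overline\N$. An
\emph{invariant spanning curve} is a non-contractible Jordan curve $\C$,
disjoint from $\Gamma$, with $T(\C)=\C$. An \emph{island} is an open topological
disc $U$, disjoint from $\N$, with $T^p(U)=U$ for some $p\ge1$. Adding a fixed
point $\infty$ at the end $V=\infty$ turns $\M$ into a plane. For a Jordan curve
$\C$ in this plane, let $[\C]$ be the compact region that it bounds.

\begin{lemma}\label{jordan}
If $\C$ is disjoint from $\N$, then so is $[\C]$.
\end{lemma}

\begin{proof}
The fold is connected, misses $\C$, and reaches arbitrarily small $V$. It
therefore misses $[\C]$. Thus $[\C]$ lies in the domain of one branch, which
maps it homeomorphically onto $[T\C]$. Repeat the argument with $T\C$.
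\end{proof}

\begin{proposition}\label{phase}
There is a lowest invariant spanning curve. It is a Lipschitz graph, and the
region $U_\infty$ above it is a component of $F$. Any other component $U$ of $F$
with $T^p(U)\cap U\neq\emptyset$ for some $p\ge1$ is an island.
\end{proposition}

\begin{proof}
Put $I=(2/V)e^{\varepsilon\cos\phi}$, and define an angle $\vartheta$ of period
$2\pi$ by $d\vartheta=c\,e^{\varepsilon\cos\phi}d\phi$. For large $V$ the
mapping is exact symplectic and has the analytic form
\[
\vartheta'=\vartheta+cI+O(I^2),\qquad I'=I+O(I^3).
\]
Moser's small twist theorem \cite{sm} then gives invariant spanning curves at
arbitrarily high velocities.

Let $U_\infty$ be the component of $F$ that contains all large velocities. By
Lemma \ref{jordan}, it contains the region above every invariant spanning
curve. By the same lemma, $U_\infty\cup\{\infty\}$ and all the other components
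are simply connected. Fix an invariant spanning curve $\C_0\subset U_\infty$
above $V=2\varepsilon$, and let $X$ be the region below it. Orbits neither enter
nor leave $X$, because the branch $v>0$ is injective and the other branch takes
values below $2\varepsilon$.

A single branch maps each component $U$ of $F$ into a component $U'$. If $T(U)$
is dense in $U'$, then $T(U)=U'$. Indeed, the range of each branch is the
interior of its closure, so it contains $U'$. The preimage of $U'$ under that
branch is open, connected and disjoint from $\N$, and hence equals $U$. Since
the branches preserve area and $m(X)<\infty$, it follows that
$T(U_\infty)=U_\infty$, and that $T^p(U)=U$ for every other component with
$T^p(U)\subset U$. This proves the last assertion.

The set $U_\infty$ lies in both the domain and the range of the branch $v>0$. At
its points with $V\le\varepsilon$ we thus have $\sin\psi<1/2$ and
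$\sin\phi>-1/2$. Along a path of such points, each of $\phi$ and $\psi$ varies
by less than $2\pi$, so $2/V$ varies by less than $4\pi$. Consequently
$V>v_0=\varepsilon/(1+2\pi\varepsilon)$ on $U_\infty$.

Now modify the function $2/V$ below $v_0$ and above $\max_{\C_0}V$, so that the
branch $v>0$ becomes a uniform area preserving twist diffeomorphism of the full
cylinder. The set $U_\infty$ remains invariant. Birkhoff's theorem \cite{mather}
states that, for such a map, an invariant open annulus which contains one end of
the cylinder and is bounded away from the other has a Lipschitz graph as its
boundary. This graph is invariant and lies in $V\ge v_0$, so it misses $\Gamma$.
\end{proof}

The \emph{sea} $S$ is the set of points on or below the lowest invariant
spanning curve that belong to no island. It is a closed subset of $\M$ contained
in $X$.

A point is \emph{wandering} if it has a neighborhood $B$ with
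$T^k(B)\cap B=\emptyset$ for all $k\ge1$. The recurrence time is then infinite
for every particle released in $B$. Let $W$ be the open set of wandering points.
Poincar\'e's theorem applies in the islands and in $U_\infty$, so $W\subset S$.

Finally, let $A$ be the set of points of $X\setminus\N$ that have preimages of
every order. Since $T$ is at most two-to-one, $T(A)=A$. For the corrected
mapping, $A$ is almost all of $X$.

\begin{lemma}\label{core}
Up to a null set, $T$ is an area preserving bijection of $A$. For the mapping
(\ref{map}), $m(A\cap\sigma A)=0$ and, for each $n$, almost every point outside
$T^n(\M)$ is wandering.
\end{lemma}

\begin{proof}
The images of $A\cap\{v>0\}$ and $A\cap\{v<0\}$ cover $A$, and their areas add
up to $m(A)<\infty$. They therefore overlap in a null set. This proves the first
assertion, and also the second, since (\ref{map}) sends $A\cap\sigma A$ into the
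overlap.

Let $z\notin T^n(\M)$ lie outside the null set formed by $\N$ and the forward
images of the curve $V=2\varepsilon|\sin\phi|$. By (\ref{pre}), the finite tree
of preimages of $z$ is decided by strict inequalities. Hence a neighborhood $B$
of $z$ misses $T^n(\M)$, and $T^k(B)\cap B=\emptyset$ for $k\ge n$. The point
$z$ is not periodic and all iterates are continuous at $z$. Shrinking $B$ gives
the same conclusion for $1\le k<n$.
\end{proof}

\section{The Lyapunov time}
\label{sec3}

This section describes the part of the sea on which the exponent
\[
\lambda(z)=\limsup_{n\to\infty}\frac1n\ln\|DT^n(z)\|
\]
is positive. We first show that its unstable curves must cross the fold. We then
show that such crossings are impossible in $A$ for the mapping (\ref{map}), and
that they force ergodicity for the corrected mapping.

Let $P\subset A$ be an invariant set of positive area on which $\lambda>0$. By
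Lemma \ref{core}, almost every $x\in P$ has a unique two-sided orbit $(x_k)$ in
$P$. The functions $\ln V$ and $\ln\|DT\|$ are integrable on $X$. The theorems
of Birkhoff and Oseledets \cite{oseledets} thus provide measurable unit vectors
$e^u,e^s$ spanning invariant lines, with exponents $\pm\lambda$. Moreover
$\ln V(x_k)$ and $\ln\sin\alpha(x_k)$ are $o(|k|)$, where $\alpha$ is the angle
between the two lines. Define
\begin{gather*}
a_n=[DT^n(x_{-n})]^{-1}e^u(x),\qquad b_n=|a_n|\,e^s(x_{-n}),\\
\Psi_n(t,s)=T^n(x_{-n}+t\,a_n+s\,b_n).
\end{gather*}

\begin{lemma}\label{curves}
For almost every $x\in P$ there is $\ell\in\{2^{-k}:k\ge1\}$, and there are
analytic curves $\gamma_x,\beta_x:[-\ell,\ell]\to\M$ that pass through $x$ at
$t=0$ with tangents $e^u(x)$ and $e^s(x)$, such that:

(i) $\Psi_n(t,s)\to\gamma_x(t)$ uniformly for $|t|,|s|\le\ell$;

(ii) $\beta_x$ is disjoint from $\N$.

\noindent These objects depend measurably on $x$.
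\end{lemma}

\begin{proof}
Put $\eta=\lambda(x)/20$. There is a measurable $C=C(x)\ge1$ such that, for
$0\le j\le n$,
\begin{gather*}
C^{-1}e^{-(\lambda+\eta)n}\le|a_n|\le Ce^{-(\lambda-\eta)n},\\
\|DT^{n-j}(x_{-n})\|\le Ce^{\lambda(n-j)+\eta n},\\
|DT^{n-j}(x_{-n})\,e^s(x_{-n})|\le Ce^{\eta n},\\
\sin\alpha(x_{-n})\ge C^{-1}e^{-\eta n}.
\end{gather*}
A branch of $T$ is holomorphic and bounded on a complex ball of radius
proportional to $V^2$. Enlarging $C$, we may thus assume that the branch at
$x_{-n}$ is holomorphic for deviations
$|\xi|\le C^{-1}e^{-\eta n}\le V(x_{-n})/2$, and that its nonlinear remainder
there is at most $Ce^{\eta n}|\xi|^2$.

Take complex $t,s$ with $|t|\le2\ell$ and $|s|\le2\ell e^{\eta n}$, and iterate
$x_{-n}+ta_n+sb_n$ by these branches. The deviation from $x_{-j}$ is
\[
\xi_j=t\,a_j+s\,DT^{n-j}b_n+\sum_{i=j+1}^nDT^{i-1-j}(x_{-i+1})\,\mathcal R_i,
\]
where $|\mathcal R_i|\le Ce^{\eta i}|\xi_i|^2$. We claim that
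\begin{equation}\label{dev}
|\xi_j|\le5\ell C^2e^{-(\lambda-3\eta)j}.
\end{equation}
The first two terms add up to at most $4\ell C^2e^{-(\lambda-3\eta)j}$. If
(\ref{dev}) holds for all $i>j$, the sum is at most
\[
25\,\ell^2C^6e^{-\lambda j}\sum_{i>j}e^{-(\lambda-8\eta)i}.
\]
For small $\ell$ this closes the induction and keeps every $\xi_j$ in its ball.
For real $t,s$ all the velocities stay positive, so the branches used agree with
$T$.

Thus the maps $\Psi_n$ are holomorphic and uniformly bounded on these polydiscs.
Cauchy's estimates give $\partial_t\Psi_n=O(1)$ and
$\partial_s\Psi_n=O(e^{-\eta n})$ for $|t|\le3\ell/2$ and $|s|\le\ell$.
Expanding the first remainder in the basis $a_n,b_n$, we also find
\[
\Psi_{n+1}(t,0)=\Psi_n(t+t',s'),\qquad t',s'=O(e^{-(\lambda-5\eta)n}).
\]
Hence $\Psi_n(t,0)$ converges uniformly on the complex disc $|t|\le\ell$, and
(i) follows. The limit has derivative $e^u(x)$ at $0$, because each
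$\Psi_n(\cdot,0)$ does.

The inverse branches along the forward orbit obey the same bounds, with $e^u$
and $e^s$ exchanged. They produce $\beta_x$. Passing to the limit in (\ref{dev})
shows that the $j$th iterate of a point of $\beta_x$ has velocity at least
$V(x_j)/2$. This gives (ii). Finally, reduce $\ell$ so that $\gamma_x$ and
$\beta_x$ are both defined on a neighborhood of $[-\ell,\ell]$.
\end{proof}

A nonzero finite measure $\nu$ on parametrized curves defines the measure
$\int\gamma_*(dt)\,d\nu(\gamma)$ on $\M$, which we call a \emph{beam}. The beam
\emph{lies in} $P$ if it is bounded above by $m|_P$. By Lemma \ref{core}, the
image under $T$ of a beam lying in $P$ also lies in $P$.

\begin{lemma}\label{beam}
If $Q_0\subset P$ has positive area, there is a beam lying in $P$ made of curves
$\gamma_x$ with $x\in Q_0$.
\end{lemma}

\begin{proof}
By the theorems of Lusin and Egorov, there is a compact $Q\subset Q_0$ of
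positive area on which $\ell$ is constant, $\gamma_x$ depends continuously on
$x$, and the limits $\Psi_n\to\gamma_x$ and $a_n\to0$ are uniform. Choose also
$Z\subset P$ with $m(P\setminus Z)<m(Q)/2$, such that $\sin\alpha$ is bounded
below on $Z$ and the density of $P$ in small discs centered in $Z$ tends
uniformly to $1$. For every $n$, the set $E_n=Z\cap T^{-n}Q$ has area at least
$m(Q)/2$.

For $y=x_{-n}\in E_n$, consider the parallelogram
\[
\Pi_y=\{y+ta_n+sb_n:\ |t|,|s|\le\ell\}.
\]
It fills a fraction, bounded below, of the disc of radius $2\ell|a_n|$ about
$y$. Vitali's covering lemma selects finitely many of these discs that are
disjoint, with total area bounded below independently of $n$. Let $\nu_n$ be the
measure on $Q$ that gives mass $m(\Pi_y)$ to $T^ny$ for each selected $y$. Its
total mass is bounded above and below.

The part of the selected parallelograms outside $P$ has area $o(1)$. On $P$, the
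map $T^n$ is one-to-one and preserves area. For every continuous $g\ge0$ with
compact support we obtain
\[
\int\frac1{4\ell^2}\iint g(\Psi_n(t,s))\,dt\,ds\,d\nu_n\le\int_Pg\,dm+o(1).
\]
If $\nu$ is a weak limit point of the $\nu_n$, then $\nu/2\ell$ defines the
required beam.
\end{proof}

\begin{proposition}\label{fold}
If $P\subset S$, there are $v_1,L>0$ and a beam lying in $P$ made of
$L$-Lipschitz graphs $\psi=u(v)$, $|v|\le v_1$, parametrized by $v$.
\end{proposition}

\begin{proof}
Suppose first that the open arc $\gamma_x((-\ell,\ell))$ misses $\N$ for almost
every $x\in P$. Take a compact set $Q$ of such points, of positive area, on
which $\ell$ is constant and $\gamma_x,\beta_x$ vary continuously in the $C^1$
topology. Let $x\in Q$ be a density point of $Q$. Use linear coordinates
centered at $x$, with axes $e^u(x)$ and $e^s(x)$.

For small $r$, the set $Q$ contains points $y$ and $y'$ within $r/10$ of $(r,r)$
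and $(-r,-r)$. The curves $\gamma_y,\gamma_{y'},\beta_y,\beta_{y'}$ cross the
square $[-2r,2r]^2$ as graphs of slope less than $1/10$ over the corresponding
axes. They bound a quadrilateral with $x$ in its interior. Its boundary misses
$\N$, so $x\in F$ by Lemma \ref{jordan}. Therefore some component $U$ of $F$
meets $P$ in positive area. By Poincar\'e's theorem, $T^p(U)$ meets $U$ for some
$p\ge1$. By Proposition \ref{phase}, $U$ is an island or is $U_\infty$. This
contradicts $P\subset S$.

Hence there are $k\ge0$ and a set $Q_0\subset P$ of positive area such that, for
$x\in Q_0$, the open arc meets $\Gamma$ for the first time after $k$ iterations.
Lemma \ref{beam} gives a beam lying in $P$ made of the analytic arcs
$T^k\gamma_x$, with some weight $\nu$. Let $v_x(t)$ be the coordinate $v$ along
such an arc. The band $|v|<h$ has area at most $4\pi h$, so Fatou's lemma gives
\[
\int\liminf_{h\to0}\frac{|\{t:|v_x(t)|<h\}|}{h}\,d\nu(x)\le4\pi .
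\]
The integrand is infinite if $v_x$ has a multiple zero. Thus $\nu$-almost every
arc crosses $\Gamma$ transversally. Near a crossing it is a graph $\psi=u(v)$,
with $|du/dv|$ bounded above and $|dt/dv|$ bounded below. Restrict $\nu$ to a
set of positive measure on which these bounds and the range of $v$ are uniform,
and multiply it by a small constant.
\end{proof}

\begin{lemma}\label{cross}
Let two beams have bounded densities $\rho_1,\rho_2$, and be made of
$L$-Lipschitz graphs $\psi=u(v)$ over the same interval, parametrized by $v$,
with weights $\nu_1,\nu_2$. Suppose that $u_1-u_2$ takes values on both sides of
a multiple of $2\pi$, for a set of pairs of positive $\nu_1\times\nu_2$ measure.
Then $\int\rho_1\rho_2\,d\psi\,dv>0$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
\begin{multline*}
\frac1{2h}\int_{-h}^h\iint\rho_1(\psi+\tau,v)\,\rho_2(\psi,v)\,d\psi\,dv\,d\tau\\
=\iint\frac{|\{v:{\rm dist}(u_1-u_2,2\pi\mathbb Z)<h\}|}{2h}\,d\nu_1\,d\nu_2 .
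\end{multline*}
As $h\to0$ the left side tends to $\int\rho_1\rho_2$, since translation is
continuous in $L^2$. For a crossing pair and small $h$, the difference $u_1-u_2$
sweeps an interval of length $2h$ at speed at most $2L$. The integrand on the
right is then at least $1/2L$, and Fatou's lemma applies.
\end{proof}

\begin{theorem}\label{lyap}
Let $\varepsilon>0$.

(a) For the mapping (\ref{map}), $t_L=\infty$ at almost every non-wandering
point of the sea.

(b) For the corrected mapping (\ref{cor}), the set $S_+$ of points of its sea
with $t_L<\infty$ either has zero area or is a single ergodic component of $m$.
In particular, $t_L$ is almost everywhere constant on $S_+$.
\end{theorem}

\begin{proof}
(a) By Lemma \ref{core}, almost every non-wandering point of $S$ is in $A$. The
complement of $S$ is forward invariant, so $P=A\cap S\cap\{\lambda>0\}$ is
invariant up to a null set. Suppose that $m(P)>0$. Let $\rho\le1_A$ be the
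density, and $\nu$ the weight, of the beam given by Proposition \ref{fold}. The
reflected beam is made of the graphs $\psi=u(-v)$ and has density
$\rho\circ\sigma\le1_{\sigma A}$. By Lemma \ref{core},
\begin{equation}\label{zero}
\int\rho\cdot(\rho\circ\sigma)\,d\psi\,dv=0 .
\end{equation}
If $\nu$-almost every $u$ is an even function, then $\rho=\rho\circ\sigma$, and
(\ref{zero}) forces $\rho=0$, which is false. Otherwise the support of $\nu$, in
the uniform topology, contains a function $u$ that is not even. Then
$u(v)-u(-v)$ is odd and nonzero, so it takes both signs. The same is true of
$u_1(v)-u_2(-v)$ for all $u_1,u_2$ close to $u$. Lemma \ref{cross} now
contradicts (\ref{zero}).

(b) The map $R(\phi,V)=(-\phi-2/V,V)$ is an area preserving involution, and
substitution in (\ref{cor}) gives $R\tT R=\tT^{-1}$. It therefore sends islands
to islands and invariant spanning curves to invariant spanning curves, so it
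preserves the sea. The forward and backward exponents agree almost everywhere,
and $\|DR\|$ grows subexponentially along almost every orbit. Thus $R$ also
preserves $S_+$ up to a null set.

Suppose that $P_1,P_2\subset S_+$ are disjoint invariant sets of positive area.
Apply Proposition \ref{fold} to $P_1$ and to $R(P_2)$, keep the parts $v>0$ of
the two beams, and iterate once. This gives beams made of $L$-Lipschitz graphs
$\phi=u_1(V)$ and $\phi=u_2(V)$ over a common interval $0<V\le v_1$. They lie in
$P_1$ and in $R(P_2)$, respectively. Applying $R$ to the second one, we get a
beam lying in $P_2$ made of the graphs $\phi=-u_2(V)-2/V$.

If $v_2>0$ is small, then $u_1+u_2+2/V$ varies by more than $2\pi$ on
$[v_2,v_1]$ for every pair. Lemma \ref{cross}, in the coordinates $(\phi,V)$,
gives $m(P_1\cap P_2)>0$. This is a contradiction.
\end{proof}

\section{The Poincar\'e recurrence time}
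\label{sec4}

We now draw the consequences for recurrence. Let $B_\delta(z)$ be the square
window of side $\delta$ centered at $z$. There are two natural ways of placing
it. One may choose $z$ at random with respect to area. One may also follow an
orbit until it settles on an invariant measure, and choose $z$ on that orbit.
Parts (b) and (c) below treat these two cases.

\begin{theorem}\label{rec}
Let $\varepsilon>0$. For the mapping (\ref{map}):

(a) The sea is the closure of the open set $W$ of wandering points. In
particular, no orbit is dense in an open part of the sea.

(b) For almost every $z\in S$ with $t_L(z)<\infty$ and all sufficiently small
$\delta$, no particle released in $B_\delta(z)$ ever returns to it.

(c) Every ergodic invariant probability measure $\mu$ on $S$ with $t_L<\infty$
is singular with respect to area. At $\mu$-almost every $z$, the mean recurrence
time (\ref{kac}) to $B_\delta(z)$ satisfies
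\[
\lim_{\delta\to0}\delta^2\langle t_r\rangle=0 .
\]

\noindent For the corrected mapping (\ref{cor}):

(d) Almost every orbit in $S_+$ has the same mean recurrence times, and at
almost every $z\in S_+$
\[
\lim_{\delta\to0}\delta^2\langle t_r\rangle=m(S_+).
\]
\end{theorem}

\begin{proof}
(a) We know that $W\subset S$ and that $S$ is closed. Conversely, let
$O\subset X$ be a disc disjoint from $W$. By Lemma \ref{core}, almost all of $O$
lies in $A$. Suppose that $T^kz\in\Gamma$ for some $z\in O$. Since $T^k$ is a
local diffeomorphism at $z$, the set $A$ then contains almost all of a
neighborhood of a point of $\Gamma$. This contradicts $m(A\cap\sigma A)=0$.
Hence $O\subset F$. Poincar\'e's theorem on $A$ and Proposition \ref{phase}
place $O$ in an island or in $U_\infty$, so $O$ misses $S$.

(b) This is a restatement of Theorem \ref{lyap}(a).

(c) By Poincar\'e's theorem, $\mu(W)=0$. Thus $\mu$ is carried by
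$(S\setminus W)\cap\{\lambda>0\}$, which has zero area by Theorem \ref{lyap}(a).
For a singular measure, $\mu(B_\delta(z))/\delta^2\to\infty$ at $\mu$-almost
every $z$ \cite[Chapter 7]{rudin}. The claim follows from (\ref{kac}).

(d) There is nothing to prove if $m(S_+)=0$. Otherwise, by Theorem
\ref{lyap}(b), almost every orbit in $S_+$ is equidistributed for the normalized
area on $S_+$. Its mean time between visits to the window is
$m(S_+)/m(S_+\cap B_\delta(z))$. Lebesgue's density theorem gives the limit.
\end{proof}

We next measure the wandering set at low velocity, with no assumption on the
Lyapunov exponent. From here on $T$ is the mapping (\ref{map}). Put
$w=V/2\varepsilon$ and $\Lambda=1/\varepsilon$. Label the candidate preimages of
$(\phi,w)$ by words $a$ in the letters $+$ and $-$. Equation (\ref{pre}) becomes
\begin{equation}\label{tree}
w_{a\pm}=\sin\theta_a\pm w_a,\qquad
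\theta_{a\pm}=\theta_a-\Lambda/w_{a\pm},
\end{equation}
with $w_\emptyset=w$ and $\theta_\emptyset=\phi$. We allow negative values of
$w_a$, so that the whole tree is defined almost everywhere. The point lies in
$T^n(\M)$ exactly when some word of length $n$ has $w_a>0$ for all its prefixes
$a$.

\begin{lemma}\label{equi}
Let $(\phi,w)$ be uniformly distributed in the strip $0<w<M$. For each $k$, the
vector $Y_k=(w,(\theta_a)_{|a|\le k})$ converges in law, as $\Lambda\to\infty$,
to a vector of independent uniform variables.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By Weyl's criterion it is
enough to show that
\begin{equation}\label{weyl}
\iint f(Y_{k-1})\,e^{i\Theta}\,d\phi\,dw\to0,\qquad
\Theta=\sum_{|a|=k}n_a\theta_a,
\end{equation}
for bounded continuous $f$ and integers $n_a$ that are not all zero.

Let a prime denote $\partial/\partial w$. Where all the $w_a$ with $|a|\le k$
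stay away from zero, differentiating (\ref{tree}) gives, for $|a|=j\ge1$,
\[
\theta_a'=\Lambda^jG_a+O(\Lambda^{j-1}),\qquad
\theta_a''=O(\Lambda^{2j-1}).
\]
Here $G_\pm=\pm w_\pm^{-2}$ and $G_{a\pm}=G_a\cos\theta_a/w_{a\pm}^2$.

Each $w_a$ is a linear form, with coefficients $\pm1$, in $w$ and in the
$\sin\theta_b$ for the proper prefixes $b$ of $a$. No two of these forms are
proportional. Words with different parents involve different variables, while
$w_{a+}$ and $w_{a-}$ have equal coefficients of $\sin\theta_a$ and opposite
coefficients of $w$. Hence, as a function of the components of $Y_{k-1}$, each
$G_a$ with $|a|=k$ has a pole on $w_a=0$ that none of the others has. It follows
that $G=\sum n_aG_a$ is a nonzero quotient of analytic functions, and so
vanishes only on a null set.

By the induction hypothesis, we may therefore take $f$ smooth and compactly
supported in the set where $0<w<M$, $G\neq0$ and all $w_a\ne0$. On its support,
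$|\Theta'|\ge c\Lambda^k$ and $\Theta''=O(\Lambda^{2k-1})$. Also
$[f(Y_{k-1})]'=O(\Lambda^{k-1})$. One integration by parts in $w$ shows that the
integral in (\ref{weyl}) is $O(1/\Lambda)$.
\end{proof}

In the limit, the preimages form a random walk that branches or dies only in
$0<w<1$. Let $q_n(w)$ be its probability of surviving for $n$ generations. Then
$q_n=0$ for $w\le0$. For $w>0$ we have $q_0=1$ and
\begin{align}
q_{n+1}(w)&=\mathbb E\,[q_n(s+w)+q_n(s-w)]-r_n(w),\label{qn}\\
r_n(w)&=\mathbb E\,[q_n(s+w)\,q_n(s-w)],\nonumber
\end{align}
where $s=\sin\theta$ with $\theta$ uniform. The exponent $1/4$ below is the one
known for critical walks on the integers that branch at a single site
\cite{vty}.

\begin{theorem}\label{small}
Fix $M\ge1$ and $n\ge1$. As $\varepsilon\to0$, the fraction of the strip
$0<V<2\varepsilon M$ that can be reached after $n$ collisions, from any initial
condition, converges to
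\[
\frac1M\int_0^Mq_n(w)\,dw\le C_M\,n^{-1/4},
\]
where $C_M$ depends only on $M$. Consequently, the fraction of the strip
occupied by wandering points tends to $1$.
\end{theorem}

\begin{proof}
Membership in $T^n(\M)$ is decided by the signs of finitely many $w_a$, whose
zero sets are null for the limit law. The convergence thus follows from Lemma
\ref{equi}.

Put $p_n(w)=1-q_n(|w|)$ for $w\ne0$. Since $s$ is symmetric, (\ref{qn}) reads
$p_{n+1}(w)=\mathbb E\,p_n(w+s)+r_n(w)$ for $w>0$. We integrate this identity
and sum over generations. As $r_n$ decreases with $n$, we get
\[
n\int_0^\infty r_n\le\sum_{j<n}\int_0^\infty r_j=\int_0^\infty p_n .
\]
A point with $w>1$ has exactly one preimage. Extinction within $n$ generations
therefore requires a walk with steps distributed as $s$ to descend from $w$ to
$1$. Kolmogorov's inequality gives $p_n(w)\le n/[2(w-1)^2]$ for $w>1$, and so
$\int_0^\infty p_n\le1+\sqrt{2n}$.

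The density of $s$ is at least $1/\pi$ on $(-1,1)$. With $x=s+w$ and $y=s-w$,
\[
\int_0^\infty r_n\ge\frac1{2\pi}\iint_{0<y<x<1}q_n(x)q_n(y)
=\frac1{4\pi}\Big(\int_0^1q_n\Big)^2 .
\]
Hence $\int_0^1q_n=O(n^{-1/4})$. Moreover, for $w>0$,
\[
q_n(w)\ge q_{n+1}(w)\ge\frac1\pi\int_{w-1}^{w+1}q_n .
\]
Integrating gives $\int_0^{M+1/2}q_n\le2\pi\int_0^Mq_n$ for $M\ge1$, which
extends the bound to every $M$.

By Lemma \ref{core}, almost every point outside $T^n(\M)$ is wandering. The last
assertion follows by letting first $\varepsilon\to0$ and then $n\to\infty$.
\end{proof}

\section{Discussion and final remarks}
\label{sec5}

For the mapping (\ref{map}), the law
$\langle t_r\rangle\sim{\rm const}\cdot\delta^{-2}$, with a finite positive
constant, cannot be the small window limit of chaotic motion in the sea. Around
a chaotic point chosen by area, small windows are never revisited. Around a
typical point of a chaotic invariant measure, the constant is zero. The
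correction (\ref{cor}) changes only the phase after collisions with $v<0$, and
it makes the law exact on the chaotic part of the sea.

The other measurements of \cite{hl} are not affected. Inside islands and above
the first invariant spanning curve, the mapping is an area preserving
diffeomorphism. On a smooth invariant curve with a smooth ergodic density,
(\ref{kac}) gives the slope $-1$. In chaotic layers above the first curve,
Pesin's theorem gives the slope $-2$. The failure of recurrence is also specific
to the static wall approximation, since the complete model is invertible.

Three limitations should be stated. First, we have not proved that the points
with $t_L<\infty$ have positive area, for either mapping. Theorems \ref{lyap}
and \ref{rec}(b,d) describe these points whatever their area, while Theorems
\ref{rec}(a) and \ref{small} do not involve the exponent. Second, Theorem
\ref{rec}(c) does not say that the slope of $\ln\langle t_r\rangle$ against
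$\ln\delta$ differs from $-2$, since the decay of $\delta^2\langle t_r\rangle$
may be slower than any power. Third, the results concern the limit $\delta\to0$,
and are compatible with a good power law fit over a finite range of windows.

Theorem \ref{small} suggests, heuristically, why the effect is hard to see in a
simulation. A window of side $\delta$ resolves only about $t_L\ln(1/\delta)$
past collisions, and the reachable area shrinks slowly with their number.
Finding the true rate at which $\delta^2\langle t_r\rangle$ vanishes remains an
open problem.

\end{document}
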